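\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\title{Random symmetric matrices with dependent and biased entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $N\times N$ symmetric matrix is filled row by row with bounded entries and divided by $\sqrt N$. Given its predecessors, each entry has second moment $1$ and mean at most $\mu=o(N^{-1/2})$ in absolute value; the dependence is otherwise arbitrary. We prove that the spectral radius is at most
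$2+(\frac{64}{9\pi^2}+o(1))N\mu^2+O(N^{-2/3})$ in probability, and that the constant $\frac{64}{9\pi^2}$ is optimal. The Tracy--Widom law holds for all such matrices if and only if $\mu=o(N^{-5/6})$. This improves the bound $2+o(N^{-6/11+\eps})$ of S.~P\'ech\'e and A.~Soshnikov (2007), and carries the later results on edge universality over to entries which are neither independent nor centered.
\end{abstract}

\section{Model}

Let $A_N=N^{-1/2}(a_{ij})_{i,j=1}^N$ be a real symmetric random matrix. We list its lower triangle row by row,
$$a_{11},\ a_{21},\ a_{22},\ a_{31},\ a_{32},\ a_{33},\ \ldots,$$
and write $\E_{ij}$ for the conditional expectation given the entries which precede $a_{ij}$. Our hypothesis is that, almost surely,
\begin{equation}\label{H}
|a_{ij}|\le K,\qquad |\E_{ij}a_{ij}|\le\sigma\mu_N\quad(j\le i),\qquad \E_{ij}a_{ij}^2=\sigma^2\quad(j<i).
\end{equation}
The law of the array may depend on $N$, while $K$ and $\sigma>0$ are fixed. We call $\mu_N$ the \emph{bias}. No symmetry or decay of correlations is assumed. An adversary who has seen all the earlier entries may choose the law of the next one.

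The i.i.d.\ bounded centered entries of \cite{PS} satisfy (\ref{H}) with $\mu_N=0$. Another example is a \emph{sign source} of bias $\mu_N$: here $a_{ij}=\pm1$, and each value has conditional probability between $(1-\mu_N)/2$ and $(1+\mu_N)/2$. This is the model of imperfect randomness of Santha and Vazirani \cite{SV}. We ask how far the bias can move the largest eigenvalue $\lm$.

\subsection{Results}

\begin{theo}\label{T1}
Assume (\ref{H}) with $\mu_N=o(N^{-1/2})$. For every $\eps>0$ there is $R$ such that, for all large $N$,
$$\frac{\|A_N\|}{\sigma}\le 2+\max\Big\{\Big(\frac{64}{9\pi^2}+\eps\Big)N\mu_N^2,\ RN^{-2/3}\Big\}$$
with probability at least $1-\eps$.
\end{theo}

Let $W$ be a GOE matrix with off-diagonal variance $1/N$. By \cite{TW}, $N^{2/3}(\lm(W)-2)$ converges in law to a limit with a continuous distribution function $F_1$.

\begin{theo}\label{T2}
Assume (\ref{H}) with $\mu_N=o(N^{-5/6})$. Then $\chi_N:=N^{2/3}(\lm(A_N)/\sigma-2)$ converges in law to $F_1$.
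\end{theo}

Both theorems are optimal, already for signs.

\begin{theo}\label{T3}
(i) If $N^{-5/6}\ll\mu_N\ll N^{-1/2}$, there are sign sources of bias $\mu_N$ for which $(\lm(A_N)-2)/(N\mu_N^2)\to 64/(9\pi^2)$ in probability.

(ii) For every $c>0$ there are sign sources of bias $cN^{-5/6}$ for which no subsequence of $\chi_N$ converges in law to $F_1$.
\end{theo}

\begin{remark}
The last condition in (\ref{H}) can be relaxed to $|\E_{ij}a_{ij}^2-\sigma^2|\le\nu_N\to0$. Dividing each off-diagonal entry by $(\E_{ij}a_{ij}^2)^{1/2}/\sigma$ restores (\ref{H}) with bias $(1+o(1))\mu_N$. This changes $A_N$ by $\nu_NB$, where $\sqrt NB$ has bounded entries with conditional means $O(\mu_N)$. Azuma's inequality and a net of the sphere give $\|B\|=O(1)$ with probability tending to $1$. So Theorem \ref{T1} holds with an extra term $O(\nu_N)$, and Theorem \ref{T2} holds if $\nu_N=o(N^{-2/3})$. Multiplying $A_N$ by a scalar shows that this condition is optimal too.
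\end{remark}

For independent centered entries, the error in $\lm\le2\sigma+o(1)$ was bounded by $O(N^{-1/6}\log N)$ in \cite{FK}, by $O(N^{-1/4}\log N)$ in \cite{Vu}, and by $o(N^{-6/11+\eps})$ in \cite{PS}. The Tracy--Widom law was proved by Soshnikov \cite{So} for symmetric laws, by Tao and Vu \cite{TV} for vanishing third moment, and by Erd\H os, Yau and Yin \cite{EYY} without these restrictions. Lee and Yin \cite{LY} found the optimal tail condition. Rates of convergence and tail bounds are in \cite{SX,EX}. Thus for independent centered entries our conclusions are known.

For dependent entries, edge universality is proved in \cite{AC,AEKS} under assumptions on the decay of correlations. For martingale differences, the semicircle law is proved in \cite{GNT,MPP}. Recent norm bounds for matrix martingales and for nonlinear random fields are in \cite{Tr,BDM}. To our knowledge, the effect of an adaptive bias on the edge has not been determined before. The matrix of conditional means can have norm $\sigma\sqrt N\mu_N$. Treating it as a perturbation therefore gives an error of order $\sqrt N\mu_N$, and could yield the Tracy--Widom law only for $\mu_N=o(N^{-7/6})$. The theorems above show that the true error is of the order of the square of this one. In particular, the bound of \cite{PS} survives up to $\mu_N=N^{-17/22}$.

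Our proof uses the row-by-row order. We do not treat other orders, nor the regime $\mu_N\asymp N^{-1/2}$.

\subsection{Sketch of the proof}

From now on $\sigma=1$, and
$$\theta=\sqrt N\mu_N\to0,\qquad c_*=\frac8{3\pi}.$$
Let $H_n$ be the upper left $n\times n$ corner of $A_N$, let $\F_n$ be the $\sigma$-field it generates, and let $\E_n=\E(\cdot\,|\F_n)$. Put
$$r_n=\sqrt{n/N},\qquad G_n(z)=(z-H_n)^{-1},\qquad \Phi_n(z)=z-\frac1N\Tr G_n(z).$$
The function $\Phi_n$ is increasing and concave on $(\lm(H_n),\infty)$, and maps this interval onto $\mathbb R$. For $n=0$ we set $\lm(H_0)=-\infty$ and $\Phi_0(z)=z$.

\begin{definition}
For $v>0$, the \emph{barrier} $u_n(v)$ is the solution $u>\lm(H_n)$ of $\Phi_n(u)=v$. Its \emph{ideal position} is $\bar u_n(v)=v+r_n^2/v=2r_n+(v-r_n)^2/v$.
\end{definition}

A new row moves a barrier by about $1/(Nv)$. The bias may change this speed by a factor $1+O(\theta)$, but only when the barrier is close to an eigenvalue. In Section 2 we follow a whole family of barriers. The lowest one shields the others from the spectrum, and we discard it before it can catch up with its neighbor. This gives Theorem \ref{T1} up to the value of the constant. In Section 3 we show that the last $MN^{2/3}$ rows, for large $M$, erase the influence of the earlier ones. On these rows a bias $o(N^{-5/6})$ is negligible in total variation. In Section 4 we show that near the edge the largest possible factor is $1+(c_*+o(1))\theta$, which leads to the position $2+c_*^2\theta^2$.

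Barriers defined by the Stieltjes transform are due to Batson, Spielman and Srivastava \cite{BSS}, and were applied to random matrices in \cite{SVe,CT}. Section 2.3 is a discrete form of the method of characteristics \cite{HL,AH}. Section 3 follows the scheme of rigidity, relaxation and comparison of \cite{EYY,LaY}, with new rows in place of Dyson's Brownian motion. The scales of $N^{5/3}$ entries and $N^{2/3}$ rows appear, for independent entries, in \cite{BLZ,BCEHK}. Our replacement arguments use the Lindeberg method as in \cite{Ch}.

\paragraph{Conventions.} In Sections 2 and 3.1 we weaken $|a_{ij}|\le K$ to $\E_{ij}|a_{ij}|^p\le K_p$ for all $p$, so that Gaussian entries are allowed. All estimates are uniform over such arrays, and $N$ is large. We write $\cO(\alpha)$ for a random variable whose $L^p$ norm given $\F_n$ is at most $C_p\alpha$ for every $p$. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-p})$ for every $p$. We use Burkholder's inequality in the form $\|\max_k|M_k|\|_p^2\le C_p\sum_k\|M_k-M_{k-1}\|_p^2$, for $p\ge2$ and a martingale with $M_0=0$.

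\section{From one corner to the next}

\subsection{Adding a row}

Let $(x^T,y)$ be the last row of $H_{n+1}$, and write $G=G_n(z)$. Set
$$\Delta_1=y+x^TGx-\tfrac1N\Tr G,\qquad \Delta_2=x^TG^2x-\tfrac1N\Tr G^2,\qquad D=z-y-x^TGx=\Phi_n(z)-\Delta_1.$$
Schur's formula gives
\begin{equation}\label{schur}
G_{n+1}(z)=\begin{pmatrix}G&0\\0&0\end{pmatrix}+\frac1D\begin{pmatrix}Gx\\1\end{pmatrix}\begin{pmatrix}Gx\\1\end{pmatrix}^{T},
\qquad \Phi_{n+1}(z)=\Phi_n(z)-\frac{\Phi_n'(z)+\Delta_2}{ND}.
\end{equation}
For real $z>\lm(H_n)$, we have $D>0$ if and only if $z>\lm(H_{n+1})$.

\begin{lemma}\label{quad}
Let $w$ be a vector and $B$ a matrix, both complex and $\F_n$-measurable. Then $w^Tx=\cO(N^{-1/2}\|w\|)$, and $\Delta=x^TBx-N^{-1}\Tr B$ satisfies
$$\Delta=\cO(\|B\|_{\HS}/N),\qquad |\E_n\Delta|\le4\theta\|B\|_{\HS}/N.$$
\end{lemma}

\begin{proof}
Let $a_i=\sqrt Nx_i$, with conditional means $m_i=\E_{n+1,i}a_i$. Since $|\sum w_im_i|\le\theta\|w\|$, the first claim follows from Burkholder's inequality. Also, the $L^2$ norm of $\sum w_ia_i$ is at most $2\|w\|$. We may take $B$ symmetric. With $S_i=\sum_{j<i}B_{ij}a_j$,
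\begin{equation}\label{dec}
N\Delta=\sum_iB_{ii}(a_i^2-1)+2\sum_i(a_i-m_i)S_i+2\sum_im_iS_i .
\end{equation}
The first two sums are martingales of size $\cO(\|B\|_{\HS})$. The last term is bounded by $2\theta(\sum_i|S_i|^2)^{1/2}$, and the bounds on linear forms apply to each $S_i$.
\end{proof}

Put $P=1+N^{-1}\|G\|_{\HS}^2$. If $\|G\|\le1/\delta$, the lemma gives
\begin{equation}\label{sizes}
\Delta_1=\cO\big(\sqrt{P/N}\big),\qquad \Delta_2=\cO(\rho P),\qquad \rho:=\min\{1,\delta^{-1}(NP)^{-1/2}\}.
\end{equation}
The conditional means of $\Delta_1$ and $\Delta_2$ obey the same bounds multiplied by $\theta$.

\begin{lemma}\label{step}
Let $u=u_n(v)$ with $c\le v\le u\le C$. Let $\delta=\min\{1,u-\lm(H_n)\}$, and suppose that $\alpha:=1/(N\delta)\le CN^{-1/3}$. Then, at $z=u$, we have $P\le C/\delta$ and
$$u_{n+1}(v)-u_n(v)=\frac1{Nv}\Big(1+\frac{\Delta_2}P+\frac{\Delta_1}v+\cO(\alpha)\Big).$$
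\end{lemma}

\begin{proof}
We have $P=\Phi_n'(u)\le1+(u-v)/\delta$. So $\Delta_1=\cO(\sqrt\alpha)$, $\Delta_1\Delta_2/P=\cO(\alpha)$, and $Y:=1+\Delta_2/P$ is positive and $\cO(1)$. With overwhelming probability, $|\Delta_1|\le v/2$ and $Y\le N^{1/10}$. The complementary event can be ignored, since $|u_{n+1}(v)-u|\le C+|y|+\|x\|$.

On this event $u>\lm(H_{n+1})$. For $s\ge0$ we have $(1+s\alpha)^{-1}G\le G_n(u+s/N)\le G$, and these matrices commute. Hence (\ref{schur}) gives, for $0\le s\le4Y/v$,
$$\frac NP\big(\Phi_{n+1}(u+s/N)-v\big)=s(1+O(s\alpha))-\frac{Y(1+O(s\alpha))}{v-\Delta_1+O(s\alpha Y)}.$$
This changes sign on the interval. Its zero is $s=Y/(v-\Delta_1)+O(\alpha(1+Y)^3)$, and it remains to expand in $\Delta_1$.
\end{proof}

\subsection{The barrier procedure}

Fix $0<\eps\le1/100$. In this subsection constants may depend on $\eps$. Let $\zeta=RN^{-1/3}\le\eps$, where $R$ is large and may depend on $N$. Put $J=\lceil N^{1/3}\rceil$ and $h=(1-\eps)/J$, so that $h^3\asymp1/N$. For $0\le j\le2J$ define
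$$v_j=\zeta+\eps+jh,\quad t_j=\min\{j/J,1\},\quad n_j=\lfloor Nt_j^2\rfloor,\quad \zeta_j=v_j-t_j,\quad \gamma_j=h\Big(1-\frac{t_j^2}{v_j^2}\Big).$$
For $j\le J$ we have $\zeta_j=\zeta+\eps(1-t_j)$. For all $j$,
$$R_j:=\zeta_j/h\ge R+\eps|j-J|,\qquad \gamma_j\asymp h\zeta_j,\qquad\gamma_{j+1}\le2\gamma_j.$$
\emph{Stage} $i$, for $1\le i\le J$, consists of the steps $n\to n+1$ with $n_{i-1}\le n<n_i$. There are at most $2Nt_i/J$ of them. During this stage the lowest barrier in use is $u_n(v_i)$.

\begin{definition}
The time $n$ is \emph{regular} if, for $1\le j\le2J$,
$$|u_n(v_j)-\bar u_n(v_j)|\le\begin{cases}\eps\gamma_j&\text{if }n\le n_{j-1},\\(1-4\eps)\gamma_j&\text{if }n_{j-1}<n\le n_j.\end{cases}$$
The \emph{gain} of a unit vector $\phi\in\mathbb R^n$ is $g_n(\phi)=N\E_n(\phi^Tx)^2-1$.
\end{definition}

By Lemma \ref{quad}, $|g_n(\phi)|\le4\theta$. Given $\kappa$, let $T$ be the first $n<N$ at which $H_n$ has a unit eigenvector $\phi$ with eigenvalue at least $2-\theta^{1/4}$ and $|g_n(\phi)|>\kappa$. If there is no such $n$, let $T=\infty$.

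\begin{prop}\label{barrier}
Let $R\ge R_0(\eps)$ and $\theta/2\le\kappa\le(1-10\eps)\zeta$. For every $p$, all the times $n\le N$ are regular with probability at least $1-C_pR^{-p}-\Pb(T<N)$.
\end{prop}

\begin{proof}
We stop at $T$ or at the first irregular time, whichever comes first. Consider an earlier time $n$ in stage $i$, and let $j\ge i$. Put $w_j=v_j-r_n$.

\emph{Distances.} The ideal spacing $\bar u_n(v_{j+1})-\bar u_n(v_j)=h(1-r_n^2/(v_jv_{j+1}))$ is at least $\gamma_j$. By regularity, the true spacing differs from it by at most $(1-2\eps)\gamma_j$. Therefore
\begin{equation}\label{gap}
u_n(v_{j+1})-u_n(v_j)\asymp hw_j\qquad(i\le j<2J).
\end{equation}
We now evaluate $P,\delta,\alpha,\rho$ at $u_n(v_j)$. Concavity of $\Phi_n$ gives $P\ge c/w_j$; for $j=2J$ this follows from $P\ge1$.

Suppose $k=j-i\ge1$. Summing (\ref{gap}) gives $\delta\ge ckhw_j$. Moreover $w_j/h\ge\max\{R_j,k\}\ge(R_jk)^{1/2}$. Hence
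\begin{equation}\label{far}
\alpha\le Chk^{-3/2},\qquad \rho+\sqrt\alpha\le CR_j^{-1/4}k^{-5/4}.
\end{equation}
Suppose $j=i$, and write $\lambda=\lm(H_n)$, $u=u_n(v_i)$, $u'=u_n(v_{i+1})$. Then
$$h=\Phi_n(u')-\Phi_n(u)\ge\frac1{N(u-\lambda)}-\frac1{N(u'-u)}.$$
As $u'-u\ge ch^2$, we get $\alpha\le Ch$. So Lemma \ref{step} applies in both cases. We split the stopped process $u_n(v_j)-\bar u_n(v_j)$, $n\le n_j$, which starts at $0$, into a martingale and a drift.

\emph{The martingale.} In stage $i$ its increments are $\cO(N^{-1}(1+j-i)^{-5/4})$. So its maximum has $L^p$ norm at most $C_p\sqrt{h/N}\le C_p\gamma_j/R_j$. Outside an event of probability $\sum_jC_pR_j^{-p}\le C_pR^{1-p}$, it stays below $\eps\gamma_j/2$ in absolute value for every $j$.

\emph{The drift before stage $j$.} By (\ref{sizes}), each step contributes at most $CN^{-1}(\theta\rho+\theta\sqrt\alpha+\alpha)$. By (\ref{far}) and $\theta\le2\zeta_j$, the total is at most $Ch(\theta R_j^{-1/4}+h)\le CR^{-1/4}\gamma_j\le\eps\gamma_j/2$.

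\emph{The drift during stage $j\le J$.} We claim that $|\E_n\Delta_2|/P\le(1-9\eps)\zeta_j$. If $(\lambda_l,\phi_l)$ are the eigenpairs of $H_n$, then
$$\E_n\Delta_2=\frac1N\sum_l\frac{g_n(\phi_l)}{(u-\lambda_l)^2}.$$
For $\zeta_j\ge8\theta$ the claim follows from $|g_n|\le4\theta$. For $\zeta_j<8\theta$ we have $1-r_n\le C\theta$, $u\ge2-C\theta$ and $P\ge c/\theta$. The eigenvalues in $[2-\theta^{1/4},\infty)$ contribute at most $\kappa P$, since $n<T$. The others contribute at most $C\theta^{1/2}=o(\theta)P$. This proves the claim.

The remaining terms of Lemma \ref{step} have conditional mean at most $C(\theta\sqrt h+h)\le\eps\zeta_j$ in absolute value. So the absolute value of the drift during this stage is at most
$$\frac{2t_j}{Jv_j}(1-8\eps)\zeta_j\le\frac{v_j}{1-\eps}(1-8\eps)\gamma_j\le(1-5\eps)\gamma_j,$$
where we used $v_j\le1+\eps$. Adding the three bounds, we see that the time at which we stopped is itself regular. The proposition follows.
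\end{proof}

If $n$ is regular and $n_{i-1}<n\le n_i$, then $u_n(v_i)\le\bar u_n(v_{i+1})$. Hence
\begin{equation}\label{edge}
\lm(H_n)\le\bar u_n\big(r_n+\eps(1-r_n)+\zeta+2h\big),\qquad\text{and for $n=N$,}\quad \lm(A_N)\le2+(\zeta+2h)^2.
\end{equation}
For $\kappa=4\theta$ we have $T=\infty$. We apply the proposition with this $\kappa$ and $\eps=1/100$ to $A_N$ and to $-A_N$. It shows that the event
$$\Omega_\zeta=\{\|H_n\|\le\bar u_n(v_n^*)\text{ for all }n\le N\},\qquad v_n^*=r_n+\tfrac14(1-r_n)+2\zeta,$$
satisfies
\begin{equation}\label{Omega}
\Pb(\Omega_\zeta^c)\le C_p(N^{1/3}\zeta)^{-p}\qquad\text{for }5\theta\le\zeta\le1/100 .
\end{equation}

\subsection{Complex values of $v$}

Let $1<|v|\le10$ and $b=\im v>0$. Put
$$z_n=v+\frac{r_n^2}v,\qquad s_n=1-\frac{r_n^2}{|v|^2},\qquad d_n=\Phi_n(z_n)-v.$$
Then $\im z_n=bs_n$. We write $z=z_N$, $s=s_N$, $\eta=\im z=bs$ and $q=b+s\asymp|z^2-4|^{1/2}$. If $\varrho$ denotes the semicircle law on $[-2,2]$, then $1/v=\int(z-t)^{-1}\varrho(dt)$, and $d_N=1/v-N^{-1}\Tr G_N(z)$.

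\begin{lemma}\label{trace}
Suppose that $q\ge32\zeta$ and $\eta\ge N^{-4/5}$. For $0<\tau\le b/1000$ and every $p$,
$$\Pb\Big(\Omega_\zeta,\ \max_{n\le N}|d_n|>\tau\Big)\le C_p\Big(\frac{\mathcal E}{\tau}\Big)^p,\qquad
\mathcal E=\Big(\frac qs\Big)^{0.01}\,\frac{1+\theta\sqrt{Nq}}{Nsq}.$$
\end{lemma}

\begin{proof}
Stop at the first $n$ for which $|d_n|>b/1000$ or $\|H_n\|>\bar u_n(v_n^*)$. We claim that, before this time, the distance from $z_n$ to the spectrum of $H_n$ is at least $\delta_n=cs_n(b+s_n)$.

This distance is at least $bs_n$, which suffices if $b\ge s_n$. If $b<s_n$, then $|v|-r_n\ge s_n/2\ge8\zeta$, so $v_n^*-r_n\le(|v|-r_n)/2$. A segment from $z_n$ to the spectrum must cross the image of the annulus $v_n^*<|w|<|v|$ under the conformal map $w\mapsto w+r_n^2/w$. Its length is therefore at least $\int_{v_n^*}^{|v|}(1-r_n^2/t^2)\,dt\ge cs_n^2$. This proves the claim.

Let $\alpha=1/(N\delta_n)\le CN^{-1/5}$. At $z_n$ we have $P=\im\Phi_n(z_n)/\im z_n\le1.001/s_n$. Passing to $z_{n+1}$ multiplies $P$ by $1+O(\alpha)$. From now on $P$, $\Phi'=\Phi_n'$, $D$, $\Delta_1$, $\Delta_2$ are taken at $z_{n+1}$. Since $|\Phi'|\le P\le C/\delta_n$,
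\begin{equation}\label{invD}
\Phi_n(z_{n+1})=v+d_n+\frac{\Phi'}{Nv}+O\Big(\frac{P\alpha}N\Big),\qquad
\frac1D=\frac1{v+d_n}+\frac{\Delta_1}{(v+d_n)^2}+\cO(\alpha).
\end{equation}
For the second formula we used $\Delta_1=\cO(\sqrt\alpha)$, and the bound $|D|\ge\eta$ on the negligible event $|\Delta_1|>1/4$. Inserting (\ref{invD}) in (\ref{schur}) and using (\ref{sizes}), we obtain $d_{n+1}=(1+\beta_n)d_n+\xi_n$, where
$$\beta_n=\frac{\Phi'}{Nv(v+d_n)},\qquad
\xi_n=-\frac1N\Big(\frac{\Delta_2}{v+d_n}+\frac{\Phi'\Delta_1}{(v+d_n)^2}+\cO(P\alpha)\Big).$$
Thus $|\beta_n|\le1.01\log(s_n/s_{n+1})$. With $\ell_n=N^{-3/2}s_n^{-1/2}\delta_n^{-1}$, we also have
$$\xi_n=\cO(\ell_n),\qquad|\E_n\xi_n|\le C\big(\theta+(Ns_n)^{-1/2}\big)\ell_n.$$
By Burkholder's inequality, the maximum of the stopped sums $|\sum_{n<m'}\xi_n|$ over $m'\le m$ has $L^p$ norm at most $C_pf(s_m)$, where
$$f(t)=\frac{1+\theta\sqrt{Nt}}{Nt(b+t)}.$$
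Since $d_0=0$, Gronwall's lemma bounds the $L^p$ norm of the maximum of the stopped process $|d_n|$ by
$$C_pf(s)+C_p\int_s^1\Big(\frac ts\Big)^{1.01}f(t)\,\frac{dt}t\le C_p\mathcal E.$$
The last inequality is obtained by splitting the integral at $t=q$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{entries}
Let $b\to0$ with $b\ge\max\{\theta,N^{-1/3}\}^{0.9}$, and let $v=1+(1+\ii)b$, so that $|z-2|\asymp\eta\asymp b^2$. With overwhelming probability,
$$\max_{k,l}|G_N(z)_{kl}-\delta_{kl}/v|\le b.$$
\end{lemma}

\begin{proof}
Take $\zeta=b/32$. We have $s\asymp b$, $Nb^3\ge N^{0.1}$ and $\mathcal E\le CbN^{-0.05}$. By (\ref{Omega}) and Lemma \ref{trace}, with overwhelming probability $\|H_n\|\le\bar u_n(v_n^*)$ and $|d_n|\le bN^{-0.04}$ for all $n$. Stop when one of these bounds fails, or when an entry of $G_n(z_n)-1/v$ exceeds $b$ in modulus.

Before this time, column $k$ of $G_n(z_n)$ has squared norm $|\im G_n(z_n)_{kk}|/(bs_n)\le2/s_n$. By (\ref{invD}), $1/D=1/v+\cO(bN^{-0.04})$. So the entries of the new row in (\ref{schur}) are $\delta_{kl}/v+\cO(bN^{-0.04})$. For $k,l\le n$ and $G=G_n(z_{n+1})$, the same formula and the resolvent identity give
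$$G_{n+1}(z_{n+1})_{kl}-G_n(z_n)_{kl}=\frac1v\Big((Gx)_k(Gx)_l-\frac{(G^2)_{kl}}N\Big)+\cO\Big(\frac{bN^{-0.04}}{Ns_n}\Big).$$
By Lemma \ref{quad}, the bracket is $\cO(1/(Ns_n))$ and has conditional mean $O(\theta/(Ns_n))$. The total drift is therefore $O((\theta+bN^{-0.04})\log(1/b))=o(b)$. The maximum of the martingale part has $L^p$ norm at most $C_p(Nb)^{-1/2}\le C_pbN^{-0.05}$. A union bound over $k,l$ completes the proof.
\end{proof}

\section{The replacement procedure and the case $\mu_N\ll N^{-5/6}$}

Let $L=\lceil MN^{2/3}\rceil$ and $N_0=N-L$. We prove Theorem \ref{T2} in the following stronger form.

\begin{prop}\label{mix}
Assume (\ref{H}) and $\theta=o(N^{-1/3})$. For every real $t$,
$$\lim_{M\to\infty}\limsup_{N\to\infty}\E\big|\Pb(\chi_N\le t\,|\,\F_{N_0})-F_1(t)\big|=0.$$
\end{prop}

\subsection{Locating the eigenvalues}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $A_N$. Define $\bar\lambda_k$ by $N\varrho((\bar\lambda_k,\infty))=k-\frac12$.

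\begin{lemma}\label{rigid}
Let $\theta\le N^{-1/3}$ and $\eps>0$. There are $k_0$ and $C_\eps$ such that, for large $N$, the following holds with probability at least $1-\eps$: the quantity $N^{2/3}|\lambda_k-\bar\lambda_k|$ is at most $C_\eps$ for all $k$, and at most $\eps$ for $k_0<k\le N-k_0$.
\end{lemma}

\begin{proof}
By (\ref{Omega}), we can fix $R$ so that $\Pb(\Omega_\zeta^c)\le\eps/2$ for $\zeta=RN^{-1/3}$. We regard $v,b,q$ and $d=d_N$ as functions of $z$, and put $\ell=N^{1/3}q$. Let $\mathcal D$ be the set where $|v|\le10$, $\ell\ge\ell_0$ and $N\eta b\ge\ell^{3/4}$. Here $\ell_0\ge32R$ is a large constant.

On $\mathcal D$ we have $q/s\le\ell^{9/4}$ and $\eta\ge\ell^{-1/4}N^{-2/3}\ge N^{-4/5}$. Hence $\mathcal E\le C\ell^{0.53}/(N\eta)$, and Lemma \ref{trace} gives, for every $p$,
$$\Pb\big(\Omega_\zeta,\ |d(z)|>\ell^{0.6}/(N\eta)\big)\le C_p\ell^{-p}.$$
The part of $\mathcal D$ where $X\le\ell\le2X$ has a net of mesh $X^{-4}N^{-2/3}$ with $O(X^{12})$ points. Both $\Phi_N$ and $v$ map the upper half-plane to itself. So near a point where $|d|\le b$, the Harnack and Schwarz--Pick inequalities give $|d'|\le Cb/\eta$. Summing over dyadic $X$, we find that with probability at least $1-\eps$ the event $\Omega_\zeta$ holds and
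\begin{equation}\label{dD}
|d(z)|\le C\ell^{0.6}/(N\eta)\qquad\text{for all }z\in\mathcal D.
\end{equation}

Let $\mathcal N(E)=\#\{k:\lambda_k>E\}-N\varrho((E,\infty))$, and
$$\Lambda(z)=\sum_k\log(z-\lambda_k)-N\int\log(z-t)\varrho(dt),\qquad\text{so that }\Lambda'=-Nd.$$
For $z=E+\ii\eta$ and real $t$, one has the elementary inequality
$$\Big|\pi1_{t>E}-\arg(z-t)+\eta\re\frac1{z-t}\Big|\le\frac{C\eta^2}{|z-t|^2}.$$
It implies that $|\pi\mathcal N(E)-\im\Lambda(z)|\le CN\eta(b+|d(z)|)$.

Let $E_\pm=2\pm X^2N^{-2/3}$, where $X$ is large compared with $\ell_0$ and $E_-\ge-1$. On $\Omega_\zeta$ we have $\mathcal N(E_+)=0$. Join the points
$$E_-+\ii CX^{-1/4}N^{-2/3}\qquad\text{and}\qquad E_++\ii CX^{7/8}N^{-2/3}$$
by two vertical segments and a horizontal one at height $X^2N^{-2/3}$. On this path $\ell\asymp X$. On its left side $b\asymp q$, and on the other two sides $b\asymp\eta/q$. So for large $C$ the path lies in $\mathcal D$, and $N\eta b=O(X^{3/4})$ at its two ends. Integrating (\ref{dD}) along it gives
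$$|\mathcal N(E_-)|\le CX^{3/4}+CX^{0.6}\log X .$$
Moving $E_-$ by $\eps N^{-2/3}$ changes $N\varrho((E_-,\infty))$ by at least $c\eps X$, which is larger when $X$ is large. This proves the second assertion for $k_0<k\le N/2+1$. The left half of the spectrum is treated symmetrically. The remaining eigenvalues lie in $[\lambda_{k_0+1},2+4\zeta^2]$ or in $[-2-4\zeta^2,\lambda_{N-k_0}]$, which gives the first assertion.
\end{proof}

\subsection{Replacing the last rows}

Let $W$ be a GOE matrix independent of $A_N$. Let $\hat A$ be obtained from $W$ by replacing its corner $W_{N_0}$ with $H_{N_0}$. Fix $t$ and $\eps>0$. Take smooth nondecreasing functions $\varphi$ and $f$ which rise from $0$ to $1$ on $[t,t+\eps]$ and on $[0,1]$ respectively. Then
$$F(H)=f\big(\Tr\varphi(N^{2/3}(H-2))\big)$$
lies between the indicators of $N^{2/3}(\lm(H)-2)\ge t+\eps$ and of $N^{2/3}(\lm(H)-2)>t$.

\begin{lemma}\label{swap}
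For fixed $M$, $\E[(F(A_N)-F(\hat A))1_{\mathcal A}]\to0$ uniformly over $\mathcal A\in\F_{N_0}$.
\end{lemma}

\begin{proof}
We first remove the bias. For each off-diagonal entry $a$ of the last $L$ rows, with conditional mean $m$, multiply its conditional law by the density $1-m(a-m)/(1-m^2)$. Under the resulting measure $\mathbb Q$, these entries have conditional mean $0$ and second moment $1+O(\mu_N)$. Moreover
$$\E(d\mathbb Q/d\Pb)^2\le(1+2\mu_N^2)^{LN}\to1.$$
So we may work under $\mathbb Q$, and events of overwhelming probability remain so.

Now replace the entries of the last $L$ rows by those of $W$, one at a time, starting from the end. Under $\Pb$, each intermediate matrix satisfies the hypotheses of Section 2. Apply Lemma \ref{entries} to it with $b=N^{-0.3}$, and call the spectral parameter $z_*$. By the resolvent expansion, the conclusion persists, with $2b$ in place of $b$, when one entry is changed by $O(N^{-0.4})$. For $|z-2|\le CN^{-2/3}$, the spectral theorem gives
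$$|G(z)_{kl}-G(z_*)_{kl}|\le\frac{C\im z_*}{|\im z|}\max_k|\im G(z_*)_{kk}|.$$
Therefore $G(z)_{kl}=\delta_{kl}+O(N^{-1/5}\omega)$, where $\omega=N^{-2/3}/|\im z|$.

By the Helffer--Sj\"ostrand formula, the compactly supported function $N^{2/3}\varphi'(N^{2/3}(\lambda-2))$ equals $\int(z-\lambda)^{-1}\nu(dz)$. Here $\nu$ is a complex measure on $|z-2|\le CN^{-2/3}$ with $\int d\nu=0$ and $\int\omega^3d|\nu|\le C$. Let $V$ be the symmetric $0$--$1$ matrix which marks the entry being replaced. The $k$-th derivative of $\Tr\varphi(N^{2/3}(H-2))$ in the direction $V$ is
$$(k-1)!\int\big[\Tr(G(z)V)^k-\Tr V^k\big]\,\nu(dz)=O(N^{-1/5}),\qquad k=1,2,3.$$
So the first three derivatives of $F$ are $O(N^{-1/5})$ with overwhelming probability, and they are always $O(N^C)$. Expand $F$ around the value $0$ of the entry. An off-diagonal replacement costs $O((N^{-3/2}+\mu_NN^{-1})N^{-1/5})$, and a diagonal one costs $O(N^{-1/2-1/5})$. The total is $O(MN^{1/6-1/5})$.
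\end{proof}

\subsection{The effect of Gaussian rows}

\begin{proof}[Proof of Proposition \ref{mix}]
Let $\phi_k$ be the unit eigenvectors of $W_{N_0}$, extended by zeros. The Gaussian rows are rotation invariant. So, given $\F_{N_0}$, the spectrum of $\hat A$ has the same law as that of
$$\tilde W=W+\sum_k\big(\lambda_k(H_{N_0})-\lambda_k(W_{N_0})\big)\phi_k\phi_k^T.$$
Recall that $W$ is independent of $\F_{N_0}$ and that $F_1$ is continuous. In view of Lemma \ref{swap}, it suffices to show that $N^{2/3}(\lm(\tilde W)-\lm(W))\to0$ in probability when $N\to\infty$ and then $M\to\infty$.

Fix $\eps>0$ and put $\eta_0=N^{-2/3}$. The constants below depend on $\eps$ but not on $M$. Apply Lemma \ref{rigid} to both corners. With probability at least $1-2\eps$,
$$\pm(\tilde W-W)\le\eta_0(3\eps+C\Pi),$$
where $\Pi$ projects onto the $2k_0$ extreme eigenvectors $\phi_k$. By the same lemma there is a fixed $m$ such that, with probability at least $1-\eps$, we have $\lambda_{m+1}(W)\le\lambda_1(W)-2C\eta_0$ and $|\lambda_k(W)-2|\le C'\eta_0$ for $k\le m$. Let $\Pi'$ project onto the top $m$ eigenvectors of $W$, and let $z_0=2+\ii\eta_0$. We use $\Pi\le2\Pi'\Pi\Pi'+2(1-\Pi')$ for the upper bound, and the top eigenvector of $W$ as a test vector for the lower bound. This gives
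$$|\lm(\tilde W)-\lm(W)|\le\eta_0\big(3\eps+2C\|\Pi\Pi'\|^2\big),\qquad
\|\Pi\Pi'\|^2\le C''\sum_\phi\eta_0|\phi^T(z_0-W)^{-1}\phi|,$$
where the sum runs over the $2k_0$ extreme eigenvectors.

It remains to see that each term of this sum is small. Condition on $W_{N_0}$. Then $W\phi=\lambda\phi+\xi$, where $\xi$ is an isotropic Gaussian vector in the last $L$ coordinates. It is independent of the compression of $W$ to $\phi^\perp$. By Schur's formula,
$$\phi^T(z_0-W)^{-1}\phi=\big(z_0-\lambda-\|\xi\|^2Z\big)^{-1},$$
with $Z$ independent of $\|\xi\|^2$. Since $2r_{N_0}\le2-L/N$, we have $|z_0-\lambda|\ge L/(2N)$ with probability tending to $1$. In that case, for fixed $\eps'>0$, the inequality $\eta_0|\phi^T(z_0-W)^{-1}\phi|\ge\eps'$ confines $\log\|\xi\|^2$ to an interval of length $O(N\eta_0/(\eps'L))$. The logarithm of a $\chi^2_L$ variable has density $O(\sqrt L)$. So this inequality has probability $O(N^{1/3}/(\eps'\sqrt L))=O(1/(\eps'\sqrt M))$, which tends to $0$ as $M\to\infty$.
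\end{proof}

\section{Larger biases}

\subsection{The gain of an edge eigenvector}

The next lemma says that a near maximizer of the quadratic form looks like a uniform point of the sphere. It is proved in the Appendix.

\begin{lemma}\label{gauss}
Assume (\ref{H}) and $\theta\to0$. Let $f_N$ be a $1$-Lipschitz function on the unit sphere of $\mathbb R^N$, with spherical mean $\bar f_N$, and let $\eps_N\to0$. Then
$$\sup\big\{\|\phi\|_\infty+|f_N(\phi)-\bar f_N|:\ \|\phi\|=1,\ \phi^TA_N\phi\ge2-\eps_N\big\}\to0$$
in probability, the supremum of the empty set being $0$.
\end{lemma}

Let $\phi$ be a unit eigenvector of $H_n$ with eigenvalue at least $2-\eps_N$. Extended by zeros, it is one of the vectors in the lemma. With the notation of (\ref{dec}),
$$g_n(\phi)=2\sum_i\phi_i\,\E_n[m_iS_i],\qquad S_i=\sum_{j<i}\phi_ja_j.$$
Hence
\begin{equation}\label{gain}
|g_n(\phi)|\le2\mu_N\sum_i|\phi_i|\,\E_n|S_i|,
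\end{equation}
and $g_n(\phi)$ equals the right side if $m_i=\mu_N\sgn(\phi_iS_i)$.

Replace the $a_j$ one by one by standard Gaussian variables. This changes the expectation of a function of $S_i$ with three bounded derivatives by $O(\theta+\|\phi\|_\infty)$. Approximating the absolute value by such functions, we get, uniformly in $i$,
$$\E_n|S_i|=\sqrt{2/\pi}\,\Big(\sum_{j<i}\phi_j^2\Big)^{1/2}+o(1).$$
The function $N^{-1/2}\sum_i|\phi_i|(\sum_{j<i}\phi_j^2)^{1/2}$ is $2$-Lipschitz on the sphere. By the law of large numbers, its mean tends to $\sqrt{2/\pi}\int_0^1\sqrt t\,dt$. So Lemma \ref{gauss} shows that, with probability tending to $1$, for all such $n$ and $\phi$ simultaneously,
\begin{equation}\label{cstar}
2\mu_N\sum_i|\phi_i|\,\E_n|S_i|=\Big(2\cdot\frac2\pi\cdot\frac23+o(1)\Big)\theta=(c_*+o(1))\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
In Proposition \ref{barrier} take
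\begin{equation}\label{param}
\kappa=(1+\eps)c_*\theta,\qquad\zeta=\max\{\kappa/(1-10\eps),\,R'N^{-1/3}\},
\end{equation}
with a large constant $R'$. By (\ref{gain}) and (\ref{cstar}), $\Pb(T<N)\to0$. By (\ref{edge}), $\lm(A_N)\le2+(1+2/R')^2\zeta^2$ with probability at least $1-C_\eps/R'-o(1)$. The same holds for $-A_N$. Since $c_*^2\theta^2=\frac{64}{9\pi^2}N\mu_N^2$, it remains to take $\eps$ small and then $R'$ large.
\end{proof}

\subsection{A source which attains the bound}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Fix a small $\eps$, and let $N_1=N-\lceil\eps^{-1/2}\theta N\rceil$. The first $N_1$ rows and the diagonal consist of fair independent signs. In row $n+1>N_1$ we use the conditional means $m_i=\mu_N\sgn(\phi_iS_i)$, where $\phi$ is a unit top eigenvector of $H_n$. In this proof, constants without the subscript $\eps$ do not depend on $\eps$.

Use the parameters (\ref{param}), for which now $R=N^{1/3}\zeta\to\infty$. Let $T_1$ be the first time $n\ge N_1$ which is irregular, or at which $n<N$ and $g_n(\phi)<(1-\eps)c_*\theta$. If $\lm(H_{N_1})<2r_{N_1}-\theta^2$, set $T_1=N_1$ instead. Note that $\lm(H_n)$ is nondecreasing in $n$. So Theorem \ref{T2} for $H_{N_1}$, Proposition \ref{barrier} and (\ref{cstar}) give $\Pb(T_1\le N)\to0$.

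Let $N_1\le n<\min\{T_1,N\}$ belong to stage $i$. Put $j=i+\lceil\eps R\rceil$, $v=v_j$, $u=u_n(v)$, $\lambda=\lm(H_n)$ and $\delta=u-\lambda$. By regularity,
\begin{equation}\label{pos}
v-r_n=(c_*+O(\sqrt\eps))\theta,\qquad u=2r_n+(c_*^2+O(\sqrt\eps))\theta^2.
\end{equation}
By (\ref{gap}) and concavity, $\delta\ge c_\eps\theta^2$ and $P\le C_\eps/\theta$ at $z=u$. The spacing of the barriers is at most twice the ideal one, so also $P\ge1/(4\theta)$. Since $N\theta^3\to\infty$, (\ref{sizes}) shows that $\Delta_1$, $\delta\Delta_2$ and $\alpha=1/(N\delta)$ are $o(\theta)$ in every $L^p$.

Let $\xi=\sqrt N\phi^Tx$ and $\lambda'=\lm(H_{n+1})$. If $\lambda'<t<u$, then $t-y-x^TG_n(t)x>0$. For all the eigenvalues of $H_n$ but the top one, we use
$$\frac1{t-\lambda_l}\ge\frac1{u-\lambda_l}+\frac{u-t}{(u-\lambda_l)^2}.$$
For the top one, the right side is at most $2/\delta$. We obtain
$$\frac{\xi^2}{N(t-\lambda)}\le v-\Delta_1-(u-t)(P+\Delta_2)+2\alpha\xi^2 .$$
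Put $Z=v-\Delta_1-\frac\delta2(P+\Delta_2)+2\alpha\xi^2$, and recall that $P+\Delta_2>0$. If $\lambda'-\lambda<\delta/2$, letting $t\downarrow\lambda'$ gives $\xi^2\le N(\lambda'-\lambda)Z$. Since $Z(2-Z)\le1$, in all cases
$$\lambda'-\lambda\ge I_n:=\min\{\delta/2,\ \xi^2(2-Z)/N\}.$$
Here $\xi^2(2-Z)=\cO(1)$ and $N\delta\ge N^{1/3}$, so the truncation at $\delta/2$ has a negligible effect on the mean. Using (\ref{pos}), we find
$$N\E_nI_n\ge\big(1+(1-\eps)c_*\theta\big)(2-v)+\frac{\delta P}2-o(\theta)\ge2-r_n+\frac\delta{8\theta}-C\sqrt\eps\,\theta.$$
On the other hand, $N(2r_{n+1}-2r_n)\le1/r_n=2-r_n+o(\theta)$.

Define $Y_n=2r_n+(c_*^2+C_0\sqrt\eps)\theta^2-\lm(H_n)$, with $C_0$ so large that $\delta\le Y_n\le\delta+2C_0\sqrt\eps\,\theta^2$. Then $(Y_{n+1})_+\le Y_n+2r_{n+1}-2r_n-I_n$. So $y_n=\E[(Y_n)_+;T_1>n]$ satisfies
$$y_{N_1}\le2\theta^2,\qquad y_{n+1}\le\Big(1-\frac1{8\theta N}\Big)y_n+\frac{C\sqrt\eps\,\theta}N .$$
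It follows that $y_N\le(2e^{-1/(8\sqrt\eps)}+C\sqrt\eps)\theta^2\le C\sqrt\eps\,\theta^2$. By Markov's inequality, $\lm(A_N)\ge2+(c_*^2-\eps^{1/4})\theta^2$ with probability at least $1-C\eps^{1/4}-o(1)$. Now let $\eps$ tend to $0$ slowly with $N$. The matching upper bound is Theorem \ref{T1}.
\end{proof}

\subsection{The critical scale}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Start from fair independent signs, and let $U=\int_0^11_{\chi_N>t}\,dt$. The law $F_1$ has full support. So by Proposition \ref{mix} we can fix $M$ such that $\E\operatorname{Var}(U\,|\,\F_{N_0})\ge c_0>0$ for large $N$. Write
$$U-\E_{N_0}U=\sum_{i>N_0,\ j\le i}D_{ij}a_{ij},$$
where $D_{ij}$ depends only on the entries preceding $a_{ij}$. Then $\sum\E D_{ij}^2\ge c_0$.

Let $\phi$ be a uniformly chosen unit top eigenvector of $A_N$; its coordinates are exchangeable. Flipping $a_{ij}$ lowers $\lm$ by at most $4N^{-1/2}|\phi_i\phi_j|$, and preserves the conditional law of the matrix. Hence
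$$|D_{ij}|\le4N^{1/6}\E_{ij}|\phi_i\phi_j|.$$
By Lemma \ref{gauss}, the diagonal terms contribute at most $CM\,\E\|\phi\|_\infty^2=o(1)$ to $\sum\E D_{ij}^2$. For $j<i$ put $Z=N|\phi_i\phi_j|$. For every $B>0$,
$$D_{ij}^2\le8B^2N^{-5/6}|D_{ij}|+16N^{-5/3}\E_{ij}[Z^2;Z>B^2].$$
By exchangeability,
$$\E[Z^2;Z>B^2]\le C\,\E\sum_k\Big(|\phi_k|-\frac B{2\sqrt N}\Big)_+^2 .$$
The square root of the last sum is a $1$-Lipschitz function of $\phi$. So by Lemma \ref{gauss}, the upper limit of the right side tends to $0$ as $B\to\infty$. There are at most $LN\le2MN^{5/3}$ terms $D_{ij}$. Taking $B$ large, we conclude that
$$\sum\E|D_{ij}|\ge c_1N^{5/6}\qquad\text{for some }c_1>0.$$

Let $\mu=c'N^{-5/6}$ with $0<c'\le c$. Consider the sign source with density $\prod(1+\mu\sgn(D_{ij})a_{ij})$. By orthogonality of martingale increments, for small $c'$ this density equals $1+\mu\sum\sgn(D_{ij})a_{ij}$ up to an error of $L^2$ norm $O(\mu^2LN)=O(Mc'^2)$. So it raises the expectation of $U$ by at least $c_1c'-CMc'^2$, which is positive for small $c'$. Now $U$ is a bounded continuous function of $\chi_N$, and for fair signs its expectation tends to the Tracy--Widom value. The assertion follows.
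\end{proof}

\section{Appendix. The proof of Lemma \ref{gauss}}

The standard facts on nets and Gaussian processes used here can be found in \cite{Ve}.

\emph{The sup norm.} By (\ref{Omega}), $\|A_N\|\le2+o(1)$ with probability tending to $1$. So the vectors in the lemma satisfy $\|(2-A_N)\phi\|\le b^2$ for some deterministic $b\to0$. We may take $b$ large enough for Lemma \ref{entries} to apply. The rows of $G_N(z)$ then have norm $O(b^{-1/2})$. Since $\phi=G_N(z)(z-A_N)\phi$, we get $\|\phi\|_\infty\le Cb^{3/2}$.

Fix $0<\eps<1$. Let $\mathcal V$ be the set of unit vectors with $\|\phi\|_\infty\le Cb^{3/2}$ and $|f_N(\phi)-\bar f_N|\ge\eps$, which we may assume nonempty. It remains to prove that $\sup_{\mathcal V}\phi^TA_N\phi\le2-\eps^2/2$ with probability tending to $1$.

\emph{The Gaussian case.} Let $g$ be a standard Gaussian vector and $\hat g=g/\|g\|$. For unit vectors, $\E(\phi^TW\phi-\psi^TW\psi)^2\le4\|\phi-\psi\|^2/N$. So the Sudakov--Fernique inequality gives
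$$\E\sup_{\mathcal V}\phi^TW\phi\le\frac{\E\|g\|}{\sqrt N}\,\E\sup_{\mathcal V}\big(2-\|\hat g-\phi\|^2\big)\le2-\eps^2+o(1).$$
In the last step we used that $f_N(\hat g)-\bar f_N\to0$ in probability. By Gaussian concentration, $\sup_{\mathcal V}\phi^TW\phi$ has variance $O(1/N)$.

\emph{Reductions.} Let $A^0$ have zero diagonal and off-diagonal entries $(a_{ij}-\E_{ij}a_{ij})/\sqrt N$. Then $\|A_N-A^0\|\le\theta+K/\sqrt N$. Fix a large $B$, and take a $1/B$-net $\mathcal V_0\subset\mathcal V$ with at most $(3B)^N$ points. For $\phi\in\mathcal V_0$, let $\phi'$ keep only the coordinates exceeding $B/\sqrt N$ in absolute value, and put $T_\phi=\phi\phi^T-\phi'\phi'^T$. The entries of $T_\phi$ are $O(Bb^{3/2}N^{-1/2})$.

The vector $\phi'$ has at most $N/B^2$ nonzero coordinates. For $X=A^0$ or $X=W$, all principal submatrices of $X$ of this size have norm at most $B^{-1/2}$, outside an event of exponentially small probability. Indeed, for a fixed unit vector the sub-Gaussian (Azuma) bound is $2e^{-cN/B}$, while the supports and their nets number $e^{CNB^{-2}\log B}$. Thus $|\phi^TX\phi-\Tr T_\phi X|\le B^{-1/2}$ on $\mathcal V_0$.

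\emph{Comparison.} Let $\beta=BN$, and define
$$\Xi(X)=\frac1\beta\log\Big(e^{\beta(2-\eps^2)}+\sum_{\phi\in\mathcal V_0}e^{\beta\Tr T_\phi X}\Big).$$
As a function of one entry $t$, it is convex, and $\Xi''(t)$ is $\beta$ times a variance with respect to the Gibbs weights. For $|t|\le t_0:=b^{-1}N^{-1/2}$, these weights vary by a factor $1+O(B^2b^{1/2})$. So $\Xi''(t)=(1+o(1))\Xi''(0)$ on this range.

Consequently, the conditional average of $\Xi$ over an entry of $A^0$ is at most $\Xi(0)+(1+o(1))\Xi''(0)/(2N)$. On the other hand, for all real $t$,
$$\Xi(t)\ge\Xi(0)+t\,\Xi'(0)+\tfrac12(1-o(1))\Xi''(0)\,t^21_{|t|\le t_0}.$$
So the average over the corresponding entry of $\omega_NW$ is at least as large, if $\omega_N\downarrow1$ slowly enough. For a diagonal entry this follows from Jensen's inequality. Replacing the entries from the last to the first, we obtain
$$\E\,\Xi(A^0)\le\E\,\Xi(\omega_NW)\le2-\eps^2+B^{-1/2}+B^{-1}\log(3B)+o(1).$$
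Since $\Xi\ge2-\eps^2$, Markov's inequality gives
$$\Pb\big(\Xi(A^0)>2-\tfrac34\eps^2\big)\le C\eps^{-2}B^{-1/2}+o(1).$$
Finally, $\sup_{\mathcal V}\phi^TA_N\phi\le\Xi(A^0)+CB^{-1/2}$ with probability tending to $1$. Letting $B\to\infty$ proves the lemma. \qed

\end{document}
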